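\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,geometry,cite}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The threshold of symmetry breaking for Hardy--Sobolev\\ inequalities in non-convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extremal functions of the Hardy--Sobolev inequality in a cone in $\mathbb{R}^n$, $n\geqslant3$. Nazarov and Rastegaev proved that they cannot be radial if the first Neumann eigenvalue $\lambda_1(D)$ of the cross-section is less than an explicit number $\Lambda$, and asked whether this restriction is sharp. We prove that it is sharp for all admissible exponents: every $\lambda\geqslant\Lambda$, including $\Lambda$ itself, is the eigenvalue of a cone with only radial minimizers.

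We also extend the symmetry breaking condition to $\lambda_1(D)<\Lambda(1+c\,\m^2)$, where $\m$ is the third moment of the eigenfunction. For thin tubes $D$ we prove the converse, with $c$ replaced by $2$. Finally, non-radial minimizers occur for every value of $\lambda_1(D)$. This disproves a conjecture of Antonini, Pacella, Polvara and Provenzano.
\end{abstract}

\section{Introduction}

Let $n\geqslant 3$, $1<p<n$, $0<\sigma\leqslant1$, $q=\frac{np}{n-\sigma p}$ and $r=|x|$. Given a strictly Lipschitz domain $D\subset\mathbb{S}^{n-1}$, we denote by $\Sigma_D$ the cone over $D$. The exact constant in the Hardy--Sobolev inequality in $\Sigma_D$ is determined by the infimum $S^\sigma_{\Sigma_D}$ of the quotient
\[
Q(u)=\frac{\|\nabla u\|^p_{L_p(\Sigma_D)}}{\|r^{\sigma-1}u\|^p_{L_q(\Sigma_D)}}
\]
over all $u\ne0$ for which both norms are finite. No boundary condition is imposed, so after normalization a positive minimizer solves the Neumann problem
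\begin{equation}\label{eq:neumann}
-\Delta_pu=r^{(\sigma-1)q}u^{q-1}\quad\text{in }\Sigma_D,\qquad \frac{\partial u}{\partial\nu}=0\quad\text{on }\partial\Sigma_D.
\end{equation}
Among radial functions, $Q$ is minimized exactly by the functions $Cw(ar)$, $C\neq0$, $a>0$, where
\[
w(r)=\Big(1+r^{\frac{\sigma(n-p)q}{n(p-1)}}\Big)^{-\frac{n}{\sigma q}},
\]
see \cite{Bliss,Talenti}. The problem is to decide for which $D$ they are global minimizers.

In \cite{LPT} this was proved for $\sigma=1$ and convex cones. The isoperimetric inequality behind this result was extended to small perturbations of convex cones in \cite{BF}, see also \cite{PT}. Non-radial minimizers for $p=2$, $\sigma=1$ were found in \cite{ClP}, and then in \cite{CPP} under the condition $\lambda_1(D)<n-1$. Here $\lambda_1(D)$ is the first positive Neumann eigenvalue of the Beltrami--Laplace operator on $D$. Bifurcation at $\lambda_1(D)=n-1$ was established in \cite{PPP}, and the same threshold appears in the isoperimetric problem \cite{IPW}.

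In \cite[Theorem 3]{NR} Nazarov and Rastegaev treated general $p$ and $\sigma$. They showed that $w$ is not a minimizer if
\begin{equation}\label{eq:NR}
\lambda_1(D)<\Lambda:=(1-\alpha)\big(n-1-\alpha(p-1)\big),\qquad \alpha=(1-\sigma)\frac qp .
\end{equation}
They also proved \cite[Theorems 1 and 2]{NR} that a minimizer exists if $\sigma<1$, and if $\sigma=1$, $\partial D\in\mathcal{C}^1$ and $S^1_{\Sigma_D}<S^1_{\mathbb{R}^n_+}$. For $\sigma=1$ we have $\Lambda=n-1$, and convex cones show that \eqref{eq:NR} is sharp. For $\sigma<1$ we have $\Lambda<n-1$, so convex cones are of no help, and the sharpness was left open in \cite[Remark 3]{NR}.

In \cite[Section 1]{APPP} it was conjectured that the symmetry results known in convex cones hold whenever $\lambda_1(D)\geqslant n-1$. The conjecture covers problem \eqref{eq:neumann} with $p=2$, $\sigma=1$, and the isoperimetric problem.

Exact thresholds are known for the related Caffarelli--Kohn--Nirenberg inequalities, where the cross-section is the whole sphere. See \cite{DEL} for $p=2$ and the recent paper \cite{FLZ} for all $p$. These proofs use the Bochner formula, which produces boundary terms of the wrong sign in a non-convex domain. The isoperimetric problem corresponding to plane sectors was posed in \cite{DHHT} and solved in \cite{McG}; this is why we assume $n\geqslant3$.

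In this paper we obtain three results. Let $g$ be an eigenfunction for $\lambda_1(D)$ with mean square $1$, and let $\m$ be the mean value of $g^3$.
\begin{enumerate}
\item If $g$ is Lipschitz, condition \eqref{eq:NR} can be relaxed to $\lambda_1(D)<\Lambda(1+c\,\m^2)$ (Theorem~\ref{th:cubic}).
\item If $D$ is a thin tube along an arbitrary smooth arc in $\mathbb{S}^2\subset\mathbb{S}^{n-1}$ and $\lambda_1(D)\geqslant\Lambda(1+2\m^2)$, then all minimizers are radial (Theorem~\ref{th:tube}). For symmetric tubes $\m=0$. Hence the values of $\lambda_1(D)$ compatible with radial minimizers form exactly the half-line $[\Lambda,\infty)$ (Theorem~\ref{th:sharp}). This answers the question of \cite{NR}.
\item Every positive value of $\lambda_1(D)$ is compatible with non-radial minimizers (Theorem~\ref{th:spike}). Thus the conjecture of \cite{APPP} is false.
\end{enumerate}

Throughout, $\mu$ is the area measure on $D$ normalized by $\mu(D)=1$. We write $\langle f\rangle=\int_Df\,d\mu$ and $\|f\|=\langle f^2\rangle^{1/2}$, and put $p'=\frac p{p-1}$. Positive constants $C$, $c$ may change from line to line.

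Sect.~2 relates the problem to an isoperimetric inequality. Sect.~3 is devoted to symmetry breaking, and Sect.~4 to the sharpness of the threshold. A one-dimensional inequality needed in Sect.~4 is proved in the Appendix.

\section{Reduction to an isoperimetric inequality}

Put
\[
N=\frac n\sigma,\quad M=N-1,\quad \gamma=\frac1M\leqslant\frac12,\quad \beta=\frac MN=\frac1{1+\gamma},\quad \kappa=1-\alpha=\frac{\sigma(n-p)}{n-\sigma p}.
\]
Then $q=\frac{Np}{N-p}$ and $\Lambda=\kappa^2M$. As in \cite{DEL}, we pass to the variable $s=r^\kappa$. We also multiply the metric of $D$ by $\kappa^2$. From now on $\nabla$, $\dv$ and $\Delta$ act on $D$ and refer to the rescaled metric, while $\lambda_1(D)$ keeps its original meaning. Up to a constant factor,
\begin{equation}\label{eq:Q}
Q(u)=\frac{\int_0^\infty\big\langle (u_s^2+s^{-2}|\nabla u|^2)^{p/2}\big\rangle s^M\,ds}{\big(\int_0^\infty\langle|u|^q\rangle s^M\,ds\big)^{p/q}},\qquad\text{and}\qquad w=(1+s^{p'})^{-\frac{N-p}p}.
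\end{equation}

For sets it is more convenient to use $\rho=s^M$. The numerator in \eqref{eq:Q} with $p=1$ equals $\iint\sqrt{\rho^2u_\rho^2+\gamma^2|\nabla u|^2}\,d\rho\,d\mu$. Accordingly, for $E\subset(0,\infty)\times D$ we define
\[
\cV(E)=\int\limits_E d(\rho^{1+\gamma})\,d\mu=N\int\limits_Es^Mds\,d\mu,\qquad
\cP(E)=\int\limits_{\partial^*E}\sqrt{\rho^2\nu_\rho^2+\gamma^2|\nu_\theta|^2}\,dS.
\]
Here $\partial^*E$ is the reduced boundary inside $(0,\infty)\times D$. The outer normal $(\nu_\rho,\nu_\theta)$ and the surface element $dS$ correspond to the product metric and the measure $d\rho\,d\mu$. We identify sets that differ by a null set, and refer to \cite{AFP} for standard facts on sets of finite perimeter.

For the sectors $B_R=\{\rho<R\}$ we have $\cP(B_R)=R$ and $\cV(B_R)=R^{1+\gamma}$. We are interested in the inequality
\begin{equation}\label{eq:iso}
\cP(E)\geqslant\cV(E)^\beta\qquad\text{for all $E$ with }0<\cV(E)<\infty,
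\end{equation}
which is invariant under dilations of $\rho$. The next lemma is the classical symmetrization argument, cf.\ \cite{Talenti,LPT,ABCMP,FLZ}.

\begin{lemma}\label{lem:PS}
If \eqref{eq:iso} holds, then $w$ is a minimizer of $Q$. If, in addition, only sectors give equality in \eqref{eq:iso}, then every minimizer has the form $Cw(ar)$.
\end{lemma}

\begin{proof}
Let $E_k=\{|u|>k\}$ and $V(k)=\cV(E_k)$. Let $u^*$ be the non-increasing function of $s$ with the same distribution function. It has the same denominator in \eqref{eq:Q} as $u$. By the coarea formula, the H\"older inequality and \eqref{eq:iso}, the numerator for $u$ is not less than
\[
\int\limits_0^{\sup|u|}\cP(E_k)^p\Big(-\frac{V'}N\Big)^{1-p}dk\geqslant\int\limits_0^{\sup|u|}V^{\beta p}\Big(-\frac{V'}N\Big)^{1-p}dk.
\]
The last integral is the numerator for $u^*$. So $Q(u)\geqslant Q(u^*)\geqslant Q(w)$.

If $Q(u)=Q(w)$, then almost all $E_k$ give equality in \eqref{eq:iso}. Under the additional assumption they are sectors. Then $|u|=u^*=Cw(ar)$, and $u$ has constant sign.
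\end{proof}

\section{Symmetry breaking}

\subsection{Eigenvalues close to the threshold}

Let $g$ be a Neumann eigenfunction for $\lambda_1(D)$ with $\langle g^2\rangle=1$, and let $\m=\langle g^3\rangle$. We assume that $g$ is Lipschitz, which is true, for instance, if $\partial D\in\mathcal{C}^2$. Let $K$ be a bound for $|g|$ and for the spherical gradient of $g$. With $\lambda=\lambda_1(D)/\kappa^2$ we have
\begin{equation}\label{eq:moments}
\langle g\rangle=0,\qquad\langle|\nabla g|^2\rangle=\lambda,\qquad\langle g|\nabla g|^2\rangle=\tfrac12\langle\nabla(g^2)\cdot\nabla g\rangle=\tfrac12\lambda\m.
\end{equation}

Let $U(s)$ be the positive multiple of $w$ that solves $(s^M|U'|^{p-1})'=s^MU^{q-1}$. Then $W=|U'|^p$ satisfies
\begin{equation}\label{eq:W}
-\frac1q(U^q)'=\frac1{p'}W'+\frac MsW .
\end{equation}
Moreover, $W\asymp s^{p'}$ near zero and $W\asymp s^{-Mp'}$ near infinity. Since $N+p'>4$ and $N>p$, the integrals $I_j=\int_0^\infty Ws^{M-j}ds$ are finite for $0\leqslant j\leqslant4$. Integration by parts in \eqref{eq:W} gives
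\begin{equation}\label{eq:Ij}
-\frac1q\int\limits_0^\infty(U^q)'s^{N-j}\,ds=\Big(M-\frac{N-j}{p'}\Big)I_j,\qquad 0\leqslant j\leqslant4.
\end{equation}

We test $Q$ with $u_\xi=U\big((s-\xi g)_+\big)$, $|\xi|\leqslant1$. The derivative of this family at $\xi=0$ is, up to a factor, the direction found in \cite{NR}. We follow it to the third order. Let $A(\xi)$ be the numerator in \eqref{eq:Q} for $u_\xi$, and let $B(\xi)$ be the integral in the denominator. The substitution $s=\tau+\xi g$ and the layer cake formula yield
\begin{align*}
A(\xi)&=\int\limits_0^\infty W(\tau)\Big\langle(\tau+\xi g)_+^M\Big(1+\frac{\xi^2|\nabla g|^2}{(\tau+\xi g)^2}\Big)^{p/2}\Big\rangle\,d\tau,\\
B(\xi)&=-\frac1N\int\limits_0^\infty(U^q)'(\tau)\big\langle(\tau+\xi g)_+^N\big\rangle\,d\tau.
\end{align*}
For $\tau\geqslant2K|\xi|$ we expand the integrands in powers of $\xi/\tau$ up to the third order. The remainders contribute $O(\xi^4I_4)$. The interval $\tau<2K|\xi|$ contributes $O(|\xi|^{N+p'})=O(\xi^4)$, both to the integrals and to their Taylor polynomials; here we use $M-p>-1$. By \eqref{eq:moments} and \eqref{eq:Ij},
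\begin{align*}
A(\xi)&=I_0+\Big[\binom M2+\frac{p\lambda}2\Big]I_2\xi^2+\Big[\binom M3+\frac{p(M-2)\lambda}4\Big]I_3\m\xi^3+O(\xi^4),\\
\frac{B(\xi)}q&=\frac{I_0}q+\sum_{j=2}^3\Big[\frac MN\binom Nj-\frac1{p'}\binom Mj\Big]I_j\langle g^j\rangle\xi^j+O(\xi^4).
\end{align*}
There are no linear terms. Hence for small $\xi$
\begin{align}
\frac{I_0}p\log\frac{Q(u_\xi)}{Q(U)}&=\frac{A(\xi)-I_0}p-\frac{B(\xi)-I_0}q+O(\xi^4)\notag\\
&=\frac{\lambda-M}2I_2\xi^2-\Big[\frac{M(M+2)}{12}-\frac{(M-2)(\lambda-M)}4\Big]I_3\m\xi^3+O(\xi^4),\label{eq:expansion}
\end{align}
with constants depending only on $n,p,\sigma,K$.

If $\lambda<M$, this is negative for small $\xi\neq0$. Now let $M\leqslant\lambda<M(1+c\,\m^2)$, and note that $0<|\m|\leqslant K$. For small $c$ the square bracket exceeds $M(M+2)/24$. With $\xi=c_1\m$ the expression \eqref{eq:expansion} is then at most $\m^4c_1^2(Cc-c_2c_1+Cc_1^2)$, where $c_2=M(M+2)I_3/24$. This is negative if we first take $c_1$ small and then $c$ small. We have proved the following statement.

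\begin{theorem}\label{th:cubic}
There is $c=c(n,p,\sigma,K)>0$ such that no radial function minimizes $Q$ if
\[
\lambda_1(D)<\Lambda(1+c\,\m^2).
\]
In this case $S^\sigma_{\Sigma_D}$ is attained at a non-radial function if $\sigma<1$, and also if $\sigma=1$, $\partial D\in\mathcal{C}^1$ and $S^1_{\Sigma_D}<S^1_{\mathbb{R}^n_+}$.
\end{theorem}

\begin{remark}\label{rem:lip}
The quadratic term in \eqref{eq:expansion} is the same for any Lipschitz $g$ with $\langle g\rangle=0$ and $\langle g^2\rangle=1$, if we put $\lambda=\langle|\nabla g|^2\rangle$. By density, this recovers the criterion \eqref{eq:NR} for all strictly Lipschitz domains.
\end{remark}

\subsection{Arbitrary eigenvalues}

\begin{theorem}\label{th:spike}
For every $\lambda>0$ there is a smooth domain $D$, compactly contained in a half-sphere, such that $\lambda_1(D)=\lambda$, the infimum $S^\sigma_{\Sigma_D}$ is attained, and all minimizers are non-radial.
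\end{theorem}

\begin{proof}
We use the spherical metric and polar coordinates $(\vartheta,\omega)\in(0,\pi)\times\mathbb{S}^{n-2}$. Let $\zeta:\mathbb{S}^{n-2}\to[0,1]$ be a smooth function that equals $1$ in a ball of radius $\delta$ and vanishes outside the concentric ball of radius $2\delta$. For $\vartheta_0<\pi/4$ consider the cap with a spike
\[
D_0=\{\vartheta<\vartheta_0(1+\zeta(\omega))\}.
\]
On each meridian, with $R=\vartheta_0(1+\zeta(\omega))\leqslant2\vartheta_0$, we have
\[
\int_{\vartheta_0}^Rf^2\,d\vartheta\leqslant C\int_{\vartheta_0/2}^{\vartheta_0}f^2\,d\vartheta+C\vartheta_0^2\int_{\vartheta_0/2}^Rf_\vartheta^2\,d\vartheta .
\]
The density $\sin^{n-2}\vartheta$ varies by a bounded factor on $[\vartheta_0/2,2\vartheta_0]$. Together with the Poincar\'e inequality in the cap $\{\vartheta<\vartheta_0\}$, this gives $\lambda_1(D_0)\geqslant c(n)\vartheta_0^{-2}$ for all $\delta$. We fix $\vartheta_0$ so that $\lambda_1(D_0)>\lambda$.

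Take $0\neq\varphi\in\mathcal{C}_0^\infty(1,2)$ and $u=\varphi(r)(\vartheta-\vartheta_0)_+$. The integrals of $|\nabla u|^p$ and $|r^{\sigma-1}u|^q$ over $\Sigma_{D_0}$ are both of order $\delta^{n-2}$. So $Q(u)\leqslant C\delta^{(n-2)(1-p/q)}$. On the other hand, $Q(w)=C(n,p,\sigma)|D|^{1-p/q}$ in any cone $\Sigma_D$. We fix $\delta$ so small that $Q(u)<Q(w)$ in $\Sigma_{D_0}$ and $Q(u)<S^1_{\mathbb{R}^n_+}$.

Now we enlarge $D_0$ by a smooth isotopy inside the half-sphere. Away from the spike we grow a bulb joined to the cap by a neck. For a sufficiently thin neck the eigenvalue $\lambda_1$ is less than $\lambda$. By continuity some intermediate domain $D$ has $\lambda_1(D)=\lambda$. We extend $u$ by zero. Then $Q(u)$ does not change, while $Q(w)$ increases. So no radial function is a minimizer in $\Sigma_D$. A minimizer exists by \cite[Theorems 1 and 2]{NR}.
\end{proof}

\begin{remark}
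Let $p=2$, $\sigma=1$ and $\lambda\geqslant n-1$. Then \eqref{eq:neumann} has a non-radial positive solution. By Lemma~\ref{lem:PS}, sectors are not isoperimetric sets in $\Sigma_D$. So the conjecture of \cite{APPP} fails for both problems. One may take $D=D_0$ here, and then the cone is the epigraph of a Lipschitz function.
\end{remark}

\section{Sharpness of the threshold}

We now prove \eqref{eq:iso} for a class of thin domains. As in \cite{Fuglede,BF}, the proof ends with an expansion near a sector. At the threshold the second variation is degenerate, and we go to the fourth order, as was done for Sobolev inequalities in \cite{Frank}. We carry out the expansion on a dual vector field, so no regularity of the sets is needed.

\subsection{Thin tubes}

Let $\Gamma:[-\ell,\ell]\to\mathbb{S}^2\subset\mathbb{S}^{n-1}$ be a smooth simple arc parametrized by the arc length $t$. Put
\[
X_1=\Gamma\cos y_1+(\Gamma\times\Gamma')\sin y_1,\qquad X_j=X_{j-1}\cos y_j+e_{j+2}\sin y_j,\quad 2\leqslant j\leqslant n-2.
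\]
For small $\eps$ and $L\in[\ell/2,2\ell]$ the map $X=X_{n-2}$ sends the box $(-L/2,L/2)\times(0,\eps)^{n-2}$ diffeomorphically onto a strictly Lipschitz domain $D=D_{L,\eps}$. We call it a \emph{tube}.

The metric induced by $X_1$ is $(\cos y_1-k_\Gamma(t)\sin y_1)^2dt^2+dy_1^2$, where $k_\Gamma$ is the geodesic curvature. Each further step multiplies the metric by $\cos^2y_j$ and adds $dy_j^2$. So the metric of $D$ is diagonal, and its coefficients are $1+O(\eps)$ and uniformly Lipschitz.

In this section $o(1)$ refers to $\eps\to0$ and is uniform in $L$. Constants may depend on $n$, $\sigma$ and $\Gamma$. By $\Per(A)$ we denote the relative perimeter of $A\subset D$ with respect to the measure $\mu$. We put $\eta=\sqrt\eps$.

\begin{lemma}\label{lem:tube}
In the spherical metric the following assertions hold.

1. $\lambda_j(D)=(j\pi/L)^2+o(1)$ for $j=1,2$. For a suitable choice of sign, $g-\sqrt2\sin(\pi t/L)\to0$ in $\mathcal{C}^1$. In particular, $\m=o(1)$.

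2. If $f\in L_\infty(D)$ and $\langle f\rangle=0$, then the solution of the Neumann problem $\Delta z=f$ belongs to $\mathcal{C}^1(\overline D)$, and $\|\nabla z\|_\infty\leqslant C\|f\|_\infty$.

3. Let $A\subset D$ and $h=\min\{\mu(A),1-\mu(A)\}$. Then $\Per(A)\geqslant c\min\{1,h/\eta\}^{1-\gamma}$. If $h\geqslant\eta$, then $\Per(A)\geqslant(1-o(1))/L$.
\end{lemma}

\begin{proof}
The asymptotics of the eigenvalues follows from the min-max principle and comparison with the flat box.

Extend $z$, $f$, $g$ and the metric to $\mathbb{R}^{n-1}$ by even reflections in the faces of the box. Since the metric is diagonal, we get periodic weak solutions of uniformly elliptic equations with uniformly Lipschitz coefficients. Let $\langle z\rangle=0$, so that $\|z\|\leqslant C\|f\|$. By periodicity the $L_2$-norms of $z$ and $g$ over unit balls are bounded by $C\|f\|$ and $C$. The interior estimates \cite[Ch.~8]{GT} give $\|z\|_{\mathcal{C}^{1,1/2}}\leqslant C\|f\|_\infty$ and $\|g\|_{\mathcal{C}^{1,1/2}}\leqslant C$. This proves assertion 2. The periods in $y$ tend to zero. So every limit of $g$ depends only on $t$ and is a normalized first Neumann eigenfunction of the interval. This proves assertion 1.

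It suffices to prove assertion 3 in the flat box. Cut it into consecutive cells with all sides comparable to $\eps$. Suppose that $A$ fills at most half of every cell, or that its complement does. We add up the relative isoperimetric inequalities in the cells and obtain $\Per(A)\geqslant c(h/\eps)^{\frac{n-2}{n-1}}$. Otherwise $A$ fills between $1/4$ and $3/4$ of the union of some two adjacent cells, and $\Per(A)\geqslant c$. Since $\frac{n-2}{n-1}\leqslant1-\gamma$ and $\eps\leqslant\eta$, the first estimate follows.

Finally, let $h\geqslant\eta$ and $\Per(A)\leqslant2/L$. Denote by $a(t)$ the fraction of the cross-section filled by $A$. The $L_1$-Poincar\'e inequality in the cross-sections gives $\int a(1-a)\,dt\leqslant C\eps$. Hence $\operatorname{ess\,inf}a\leqslant C\eps/\eta$ and $\operatorname{ess\,sup}a\geqslant1-C\eps/\eta$. It remains to note that $L\Per(A)$ is not less than the total variation of $a$.
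\end{proof}

In the next two subsections we multiply the spherical metric by $\widetilde\kappa^2$ instead of $\kappa^2$, where
\begin{equation}\label{eq:kappa}
\lambda_1(D)=\widetilde\kappa^2M(1+2\m^2).
\end{equation}
By Lemma~\ref{lem:tube}, $\widetilde\kappa L=\pi/\sqrt M+o(1)$. In this metric the first eigenvalue is $M(1+2\m^2)$, the second one is $4M+o(1)$, and
\begin{gather}
\langle g^4\rangle=\tfrac32+o(1),\qquad\gamma|\nabla g|^2=2-g^2+o(1)\quad\text{uniformly in }D,\label{eq:glimit}\\
\gamma\Per(A)\geqslant(1-o(1))\frac{\sqrt\gamma}\pi\quad\text{if }\ \eta\leqslant\mu(A)\leqslant1-\eta.\label{eq:profile}
\end{gather}

\subsection{Sets far from a sector}

\begin{lemma}\label{lem:far}
For every $\delta>0$ and all sufficiently small $\eps$ the following holds.

1. $\cP(E)\geqslant\frac12\cV(E)^\beta$ for all $E$ of finite volume.

2. If $\cV(E)=1$ and $\cP(E)\leqslant1$, then $\cV(E\triangle B_1)<\delta$.
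\end{lemma}

\begin{proof}
Consider any sequence of tubes with $\eps\to0$, and of sets with $\cV(E)=1$ and $\cP(E)\leqslant1+o(1)$. It suffices to show that $\cP(E)\to1$ and $\cV(E\triangle B_1)\to0$.

By truncation and standard approximation we may assume that $E$ is a bounded polyhedron in the coordinates $(\rho,t,y)$, is separated from $\rho=0$, and has no faces on which $\rho$ is constant. Let $E_\rho\subset D$ be its slices. Then $h(\rho)=\mu(E_\rho)$ is Lipschitz and has compact support in $(0,\infty)$. The coarea formula and the Minkowski inequality give
\begin{equation}\label{eq:slices}
\cP(E)\geqslant\int\limits_0^\infty\sqrt{\rho^2h'^2+\gamma^2\Per(E_\rho)^2}\,d\rho.
\end{equation}
In particular, $\rho h(\rho)\leqslant\cP(E)\leqslant2$.

Put $\widetilde h=\min\{1,(h-\eta)_+/(1-2\eta)\}$, so that $|h-\widetilde h|\leqslant\min\{h,\eta\}$. The inequality $h>1/2$ is possible only for $\rho<4$. Where $h\leqslant1/2$, Lemma~\ref{lem:tube} gives
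\[
\rho^\gamma\min\{h,\eta\}\leqslant(\rho h)^\gamma\min\{h,\eta\}^{1-\gamma}\leqslant C\eta^{1-\gamma}\Per(E_\rho).
\]
Therefore, by \eqref{eq:slices},
\begin{equation}\label{eq:hh}
\int\limits_0^\infty|h-\widetilde h|\,d(\rho^{1+\gamma})\to0.
\end{equation}

Let $J_i$ be the components of the set $\{0<\widetilde h<1\}$, and put
\[
P_i=\int\limits_{J_i}\sqrt{\rho^2\widetilde h'^2+\gamma/\pi^2}\,d\rho,\qquad V_i=-\int\limits_{J_i}\rho^{1+\gamma}\widetilde h'\,d\rho.
\]
By \eqref{eq:profile} and \eqref{eq:slices}, $\sum P_i\leqslant(1+o(1))\cP(E)$. By \eqref{eq:hh}, $\sum V_i=\int\widetilde h\,d(\rho^{1+\gamma})\to1$. At the ends of $J_i$ the function $\widetilde h$ equals $0$ or $1$, so Proposition~\ref{prop:curve} from the Appendix applies. It gives
\[
1-o(1)\leqslant\sum(V_i)_+\leqslant\sum P_i^{1+\gamma}\leqslant(\max P_i)^\gamma\sum P_i .
\]
Hence $\cP(E)\to1$. Also, one component, say $J_1=(\rho_-,\rho_+)$, satisfies $P_1\to1$ and $V_1\to1$, while $\sum_{i\ne1}(V_i)_+\to0$.

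By the second part of Proposition~\ref{prop:curve}, eventually $\widetilde h(\rho_-)=1$ and $\widetilde h(\rho_+)=0$, and $\rho_+/\rho_-\to1$. Integration by parts shows that $\rho_-^{1+\gamma}\leqslant V_1\leqslant\rho_+^{1+\gamma}$, so $\rho_\pm\to1$. Finally,
\[
\int_{\rho_+}^\infty\widetilde h\,d(\rho^{1+\gamma})\leqslant\sum_{i\ne1}(V_i)_+\to0.
\]
By \eqref{eq:hh} we get $\cV(E\setminus B_1)\to0$. Since $\cV(E)=\cV(B_1)$, the lemma follows.
\end{proof}

\subsection{Sets close to a sector}

\begin{lemma}\label{lem:near}
There is $\delta>0$ such that for all sufficiently small $\eps$ every set $E$ with $B_{1-\delta}\subset E\subset B_{1+\delta}$ satisfies $\cP(E)\geqslant\cV(E)^\beta$. Equality holds only for sectors.
\end{lemma}

\begin{proof}
We may assume $\cP(E)<\infty$. For $\theta\in D$ let $v(\theta)$ be the length of the slice $E^\theta=\{\rho:(\rho,\theta)\in E\}$. After a dilation, which replaces $\delta$ by $3\delta$, we may assume $\langle v\rangle=1$.

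\underline{Step 1.} Almost every $E^\theta$ is a finite union of intervals. Let $T(\theta)$ be the sum of their endpoints, and let $G$ be the set of $\theta$ for which there is more than one interval. Outside $G$ we have $E^\theta=(0,v)$ and $T=v$. On $G$ we have $T\geqslant3(1-\delta)\geqslant v+1$ and $\int_{E^\theta}d(\rho^{1+\gamma})\leqslant v^{1+\gamma}+C\delta$. Since $\langle v^{1+\gamma}\rangle\geqslant1$, this gives
\begin{equation}\label{eq:vol}
\cV(E)^\beta\leqslant\langle v^{1+\gamma}\rangle^\beta+C\delta\mu(G).
\end{equation}

Let $Y$ be a continuous vector field on $\overline D$ with bounded divergence, zero normal component on $\partial D$, and $|Y|\leqslant1/2$. The integrand of $\cP$ is not less than $\rho|\nu_\rho|\sqrt{1-|Y|^2}+\gamma\nu_\theta\cdot Y$. By slicing and the Gauss--Green formula,
\begin{equation}\label{eq:dual}
\cP(E)\geqslant\big\langle T\sqrt{1-|Y|^2}+\gamma v\dv Y\big\rangle\geqslant H+\tfrac12\mu(G),
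\end{equation}
where $H=\big\langle v\sqrt{1-|Y|^2}+\gamma v\dv Y\big\rangle$. It remains to find $Y$ such that $H\geqslant\langle v^{1+\gamma}\rangle^\beta$, with strict inequality unless $v\equiv1$.

\underline{Step 2.} Write $v=1+\phi$ and $\phi=ag+\psi$, where $\psi$ is orthogonal to $1$ and $g$. Put $b=\|\psi\|$. Then $|a|+\|\psi\|_\infty\leqslant C\delta$. We denote by $\cE$ any quantity bounded in modulus by $(C\delta+o(1))(a^4+b^2)$.

The function $\chi=g^2-1-\m g$ is orthogonal to $1$ and $g$, and $\|\chi\|^2=\frac12+o(1)$ by \eqref{eq:glimit}. We have
\[
\langle\phi^2\rangle=a^2+b^2,\qquad\langle\phi^3\rangle=\m a^3+3a^2\langle\psi\chi\rangle+\cE,\qquad\langle\phi^4\rangle=\tfrac32a^4+\cE.
\]
By the Taylor formula $\langle v^{1+\gamma}\rangle=1+(1+\gamma)S$, where
\[
S=\frac\gamma2\langle\phi^2\rangle-\frac{\gamma(1-\gamma)}6\langle\phi^3\rangle+\frac{\gamma(1-\gamma)(2-\gamma)}{24}\langle\phi^4\rangle+\cE .
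\]
Hence $\langle v^{1+\gamma}\rangle^\beta=1+S-\frac\gamma2S^2+\cE$ and $S^2=\frac{\gamma^2}4a^4+\cE$. That is,
\begin{equation}\label{eq:rhs}
\frac{\langle v^{1+\gamma}\rangle^\beta-1}\gamma=\frac{a^2+b^2}2-\frac{1-\gamma}6\m a^3-\frac{1-\gamma}2a^2\langle\psi\chi\rangle+\frac{2-3\gamma-\gamma^2}{16}a^4+\cE.
\end{equation}

\underline{Step 3.} Put $f=4\psi-2a^2\chi$, solve the Neumann problem $\Delta z=f$, and take
\[
Y=-\gamma a\nabla g+\nabla z .
\]
By Lemma~\ref{lem:tube}, $\|\nabla z\|_\infty+\|Y\|_\infty\leqslant C\delta$, so $Y$ is admissible for small $\delta$. Since $f$ is orthogonal to $1$ and $g$, we have $\langle\nabla g\cdot\nabla z\rangle=0$ and
\[
\langle|\nabla z|^2\rangle\leqslant\Big(\frac\gamma4+o(1)\Big)\|f\|^2\leqslant C(a^4+b^2).
\]
Also, $2\langle g\nabla g\cdot\nabla z\rangle=-\langle g^2f\rangle=-\langle\chi f\rangle$. Put $k=1+2\m^2$. We use \eqref{eq:moments} with $\lambda=kM$, and \eqref{eq:glimit}, to obtain
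\begin{align*}
\langle v\dv Y\rangle&=ka^2+\langle\psi f\rangle,\\
\langle|Y|^2\rangle&\leqslant\gamma\big(ka^2+\tfrac14\|f\|^2\big)+\cE,\\
\langle\phi|Y|^2\rangle&=\gamma\big(\tfrac k2\m a^3-a^2\langle\psi\chi\rangle+a^2\langle\chi f\rangle\big)+\cE,\\
\langle|Y|^4\rangle&=\tfrac32\gamma^2a^4+\cE.
\end{align*}
Next, $\langle v\sqrt{1-|Y|^2}\rangle=1-\frac12\langle|Y|^2\rangle-\frac12\langle\phi|Y|^2\rangle-\frac18\langle|Y|^4\rangle+\cE$. The terms of $(H-1)/\gamma$ that contain $f$ add up to
\[
\langle\psi f\rangle-\tfrac12a^2\langle\chi f\rangle-\tfrac18\|f\|^2=\tfrac18\|f\|^2=2b^2-2a^2\langle\psi\chi\rangle+\tfrac14a^4+\cE.
\]
Therefore
\begin{equation}\label{eq:lhs}
\frac{H-1}\gamma\geqslant\frac k2a^2-\frac k4\m a^3+2b^2-\frac32a^2\langle\psi\chi\rangle+\frac{4-3\gamma}{16}a^4+\cE.
\end{equation}

We subtract \eqref{eq:rhs} from \eqref{eq:lhs}, use $|\langle\psi\chi\rangle|\leqslant(2^{-1/2}+o(1))b$, and complete the square:
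\begin{align*}
\frac{H-\langle v^{1+\gamma}\rangle^\beta}\gamma&\geqslant\m^2a^2-\frac{1+2\gamma+6\m^2}{12}\m a^3+\frac32b^2-\frac{2+\gamma}{2\sqrt2}a^2b+\frac{2+\gamma^2}{16}a^4+\cE\\
&=\m^2a^2-\frac{1+2\gamma+6\m^2}{12}\m a^3+\frac32\Big(b-\frac{2+\gamma}{6\sqrt2}a^2\Big)^2+\frac{(1-\gamma)^2}{24}a^4+\cE.
\end{align*}
Recall that $\gamma\leqslant\frac12$ and $\m=o(1)$. So the first two terms together are at least $\m^2a^2-\frac15|\m a^3|\geqslant-\frac1{100}a^4$, whereas $\frac{(1-\gamma)^2}{24}\geqslant\frac1{96}$. For small $\delta$ and $\eps$ we conclude that $H-\langle v^{1+\gamma}\rangle^\beta\geqslant c(a^4+b^2)$. By \eqref{eq:vol} and \eqref{eq:dual},
\[
\cP(E)-\cV(E)^\beta\geqslant c\big(a^4+b^2+\mu(G)\big).
\]
The right-hand side vanishes only for $E=B_1$.
\end{proof}

\begin{proposition}\label{prop:iso}
For all sufficiently small $\eps$, inequality \eqref{eq:iso} holds in the metric given by \eqref{eq:kappa}, with equality only for sectors.
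\end{proposition}

\begin{proof}
Let $\cV(E)=1$ and $\cP(E)\leqslant1$. We must show that $E=B_1$. We take $\delta$ from Lemma~\ref{lem:near} and use the usual truncation argument. By Lemma~\ref{lem:far}, $\cV(E\triangle B_1)=o(1)$.

Put $h(\rho)=\mu(E_\rho)$ and $V_1(\rho)=\cV(E\setminus B_\rho)$, so that $V_1'=-(1+\gamma)\rho^\gamma h$. Suppose that $\rho h>\frac18V_1^\beta$ a.e.\ in $(1,1+\delta)$. Then $V_1>0$ and $(V_1^{1-\beta})'\leqslant-c$ on this interval, which contradicts $V_1(1)=o(1)$. So we can choose $\rho_1\in(1,1+\delta)$ such that $\rho_1h(\rho_1)\leqslant\frac18V_1(\rho_1)^\beta$ and
\[
\cP(E\cap B_{\rho_1})+\cP(E\setminus B_{\rho_1})=\cP(E)+2\rho_1h(\rho_1);
\]
the latter identity holds for almost all $\rho_1$. By the first assertion of Lemma~\ref{lem:far}, $\cP(E\cap B_{\rho_1})\leqslant1-\frac14V_1(\rho_1)^\beta$.

We apply the same argument to $V_2(\rho)=\cV(B_\rho\setminus E)$, with $1-h$ in place of $h$. It gives $\rho_2\in(1-\delta,1)$ such that $E'=(E\cap B_{\rho_1})\cup B_{\rho_2}$ satisfies
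\[
\cP(E')\leqslant1-\tfrac14V_1(\rho_1)^\beta-\tfrac14V_2(\rho_2)^\beta .
\]
By Lemma~\ref{lem:near}, $\cP(E')\geqslant\cV(E')^\beta\geqslant1-V_1(\rho_1)$. Since $\beta<1$ and $V_1(\rho_1)=o(1)$, this forces $V_1(\rho_1)=V_2(\rho_2)=0$. Thus $E=E'$, and $E=B_1$ by the equality case of Lemma~\ref{lem:near}.
\end{proof}

\subsection{Radial minimizers}

We call $\Gamma$ \emph{symmetric} if $\Gamma(-t)$ is the image of $\Gamma(t)$ under a fixed reflection of $\mathbb{R}^3$ in a plane through the origin.

\begin{theorem}\label{th:tube}
There is $\eps_0=\eps_0(n,\sigma,\Gamma)>0$ such that the following holds for all tubes $D=D_{L,\eps}$ with $\eps<\eps_0$ and all $p\in(1,n)$.

1. If $\lambda_1(D)\geqslant\Lambda(1+2\m^2)$, then the minimizers of $Q$ are exactly the functions $Cw(ar)$.

2. If $\lambda_1(D)<\Lambda(1+c\,\m^2)$, where $c=c(n,p,\sigma,\Gamma)>0$, then no radial function is a minimizer.

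3. If $\Gamma$ is symmetric, then $\m=0$. Thus $w$ is a minimizer if and only if $\lambda_1(D)\geqslant\Lambda$.
\end{theorem}

\begin{proof}
The assumption of assertion 1 means that $\kappa\leqslant\widetilde\kappa$, see \eqref{eq:kappa}. Passing from $\widetilde\kappa$ to $\kappa$ does not decrease $\cP(E)$ and does not change the perimeter of sectors. So Proposition~\ref{prop:iso} remains true in the metric of Sect.~2, and Lemma~\ref{lem:PS} applies.

Assertion 2 follows from Theorem~\ref{th:cubic}, because $g$ is uniformly Lipschitz by Lemma~\ref{lem:tube}.

If $\Gamma$ is symmetric, then $t\mapsto-t$ is an isometry of $D$. The eigenvalue $\lambda_1(D)$ is simple, so $g$ is even or odd in $t$. It is close to $\sqrt2\sin(\pi t/L)$, hence it is odd, and $\m=0$.
\end{proof}

Symmetric simple arcs of any length exist: take graphs of rapidly oscillating even functions in a symmetric chart. Given $\lambda\geqslant\Lambda$, we take such an arc with $\ell=\pi/\sqrt\lambda$. For small $\eps$, Lemma~\ref{lem:tube} gives $\lambda_1(D_{2\ell,\eps})<\lambda<\lambda_1(D_{\ell/2,\eps})$. The eigenvalue is continuous in $L$, so it equals $\lambda$ for some $L\in(\ell/2,2\ell)$. Combining Theorem~\ref{th:tube} with \eqref{eq:NR}, we arrive at the answer to the question of \cite{NR}.

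\begin{theorem}\label{th:sharp}
Let $n\geqslant3$, $1<p<n$, $0<\sigma\leqslant1$ and $\lambda>0$. A strictly Lipschitz domain $D$ with $\lambda_1(D)=\lambda$, for which $S^\sigma_{\Sigma_D}$ is attained and all minimizers are radial, exists if and only if
\[
\lambda\geqslant(1-\alpha)\big(n-1-\alpha(p-1)\big).
\]
\end{theorem}

\begin{remark}
For $\sigma=1$ inequality \eqref{eq:iso} is the usual relative isoperimetric inequality in $\Sigma_D$. So the isoperimetric version of the conjecture of \cite{APPP}, though false in general, is true for thin symmetric tubes, including the endpoint $\lambda_1(D)=n-1$. Our symmetry results concern minimizers. We do not classify all positive solutions of \eqref{eq:neumann}.
\end{remark}

\begin{remark}
Examples with $\lambda_1(D)=\Lambda$ and $\m\ne0$ are given by tubes of variable thickness. Let $\Omega\subset(-\frac12,\frac12)\times\mathbb{R}^{n-2}$ be a smooth domain of revolution. Suppose that its cross-section area $a(t)\in[\frac12,2]$ is $L_1$-close to the step function equal to $1$ for $t<0$ and to $2$ for $t>0$. Put $D=\{X(Lt,\eps y):(t,y)\in\Omega\}$. As $\eps\to0$, the pair $(L^2\lambda_1(D),g)$ tends to the first nontrivial Neumann eigenpair of $-(ag')'=\lambda ag$, and $g$ stays bounded by the Moser iteration in $\Omega$. For the step function the eigenvalue is $\pi^2$, and the eigenfunction is proportional to $\sin(\pi t)/a(t)$. Its third moment with weight $a$ is not zero. It remains to adjust $L$.
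\end{remark}

\section*{Appendix}

The first part of the following proposition is a form of the isoperimetric inequality in a plane sector with a power density, conjectured in \cite{DHHT} and proved in \cite{McG}. We need a version with a remainder, and give a direct proof in the spirit of the Bonnesen inequality.

\begin{proposition}\label{prop:curve}
Let $0<\gamma<1$, $\beta=\frac1{1+\gamma}$ and $0<\rho_-<\rho_+$. Let $h$ be a Lipschitz function on $[\rho_-,\rho_+]$ with $d:=h(\rho_-)-h(\rho_+)\in\{-1,0,1\}$. Put
\[
P=\int\limits_{\rho_-}^{\rho_+}\sqrt{\rho^2h'^2+\gamma/\pi^2}\,d\rho,\qquad V=-\int\limits_{\rho_-}^{\rho_+}\rho^{1+\gamma}h'\,d\rho.
\]
Then $P\geqslant(V_+)^\beta$. Moreover, for every $\delta>0$ there is $c=c(\gamma,\delta)>0$ such that $P\geqslant(1+c)(V_+)^\beta$ unless $d=1$ and $\rho_+/\rho_-<1+\delta$.
\end{proposition}

\begin{proof}
We may assume $V>0$. For $k\leqslant k_0:=1-\beta$ put
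\[
F_k(\rho)=\beta\rho^\gamma+\frac k\rho,\qquad I(k)=\int\limits_{\{|F_k|<1\}}\sqrt{1-F_k^2}\,d\rho.
\]
We have $\min F_{k_0}=1$. For $0\ne k<k_0$ the set $\{|F_k|<1\}$ is an interval. The ratio of its endpoints decreases continuously from $\infty$ to $1$ as $k$ goes from $0$ to $k_0$. This ratio also takes all values in $(1,\infty)$ for $k<0$.

The statement is invariant under dilations of $\rho$. So we may assume that $(\rho_-,\rho_+)=\{|F_k|<1\}$, where $k>0$ if $d=1$ and $k<0$ otherwise. By the Cauchy inequality the integrand of $P$ is at least $-F_k\rho h'+\frac{\sqrt\gamma}\pi\sqrt{1-F_k^2}$. Hence
\begin{equation}\label{eq:bonnesen}
P\geqslant\beta V+kd+\frac{\sqrt\gamma}\pi I(k).
\end{equation}

\underline{Case 1.} Let $d=1$. By the Tonelli theorem, for $0\leqslant k\leqslant k_0$,
\[
I(k)=\int\limits_k^{k_0}T(k')\,dk',\qquad T(k)=\int\limits_{\{F_k<1\}}\frac{F_k}{\sqrt{1-F_k^2}}\,\frac{d\rho}\rho.
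\]
We claim that $T(k)>\pi/\sqrt\gamma$ for $0<k<k_0$. Write $F_k=F_*\Phi(\log\rho-x_0)$, where $F_*=\min F_k\in(0,1)$ and
\[
\Phi(x)=\frac{e^{\gamma x}+\gamma e^{-x}}{1+\gamma}.
\]
The function $\Phi$ is convex, and $\Phi(x)>\Phi(0)=1$ for $x\ne0$. Direct multiplication gives the addition formula
\[
\Phi(x_1)\Phi(x_2)+\gamma^{-1}\Phi'(x_1)\Phi'(x_2)=\Phi(x_1+x_2).
\]
For $y>1$ let $x_-<0<x_+$ be the solutions of $\Phi(x)=y$. Then $x_++x_-\ne0$, because $\sinh\gamma x<\gamma\sinh x$ for $x>0$. So the addition formula gives $|\Phi'(x_+)\Phi'(x_-)|<\gamma(y^2-1)$. By the inequality between the arithmetic and geometric means,
\begin{align*}
T(k)&=\int\limits_1^{1/F_*}\Big(\frac1{|\Phi'(x_+)|}+\frac1{|\Phi'(x_-)|}\Big)\frac{y\,dy}{\sqrt{F_*^{-2}-y^2}}\\
&>\frac1{\sqrt\gamma}\int\limits_1^{1/F_*}\frac{2y\,dy}{\sqrt{(y^2-1)(F_*^{-2}-y^2)}}=\frac\pi{\sqrt\gamma},
\end{align*}
as claimed. Consequently, $e(k):=\frac{\sqrt\gamma}\pi I(k)-(k_0-k)$ is strictly decreasing on $[0,k_0]$, and $e(k_0)=0$. Now \eqref{eq:bonnesen} and the Young inequality give
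\begin{equation}\label{eq:young}
P\geqslant\beta V+(1-\beta)+e(k)\geqslant\Big(1+\frac{e(k)}{1-\beta}\Big)^{1-\beta}V^\beta.
\end{equation}
If $\rho_+/\rho_-\geqslant1+\delta$, then $k$ is bounded away from $k_0$, and $e(k)$ is bounded away from zero.

\underline{Case 2.} Let $d\leqslant0$, so that $k<0$ and $kd\geqslant0$. For $0<y<1$ let $a>b$ be defined by $F_k(a)=y$ and $F_k(b)=-y$. We eliminate $k$ and use $(b/a)^{1+\gamma}\geqslant(b/a)^2$:
\[
\frac y\beta=\frac{a^{1+\gamma}-b^{1+\gamma}}{a+b}\leqslant a^\gamma\Big(1-\frac ba\Big)\leqslant(a-b)^\gamma.
\]
So the interval $\{|F_k|<y\}$ is at least as long as $\{F_0<y\}=(0,(y/\beta)^{1/\gamma})$. By the layer cake formula $I(k)\geqslant I(0)$. Thus \eqref{eq:bonnesen} implies \eqref{eq:young} with $e(0)>0$ in place of $e(k)$.
\end{proof}

\end{document}
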